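\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{ass}[pro]{Assertion}
\newtheorem{cor}[pro]{Corollary}
\newtheorem*{qthm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{dfns}[pro]{Definitions}

\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\s}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sys}{\mathcal{S}}

\title{Bridge number is NP-hard for alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that deciding whether a knot in $S^3$ has bridge number at most $k$ is NP-hard, even for hyperbolic knots given by reduced alternating diagrams. From a 2-connected cubic bipartite planar graph $G$ with $n$ vertices we construct, in polynomial time, such a knot $K$ with
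$$b(K) \geq n+2,$$
where equality holds if and only if $G$ is Hamiltonian. The proof resembles the swallow follow analysis of Kobayashi and Rieck, with connected sums replaced by sums of tangles along a planar graph.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the difficulty of computing the bridge number $b(K)$ of a knot $K \subset S^3$, that is, the least number of local minima of a height function on $K$. A. Coward \cite{coward} gave an algorithm for hyperbolic knots. In the other direction, NP-hardness is known for the genus of a knot in an arbitrary 3-manifold \cite{aht}, for Heegaard genus \cite{bds}, and for several invariants of links with many components, among them unlinking number and crossing number \cite{lackenby, dmrst, kt, dmss}. For knots in $S^3$, certain coloring problems are known to be hard \cite{kuperberg}. These results say nothing about bridge number. As far as we know its hardness has been open, for links as well as for knots. We prove:

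\begin{thm}[The Hardness Theorem]
\label{thm:hard}
The following problem is NP-hard: given a diagram of a knot $K$ and an integer $k$, decide whether $b(K) \leq k$. It remains NP-hard when the diagram is reduced and alternating and $K$ is hyperbolic.
\end{thm}

Our approach resembles that of T. Kobayashi and Y. Rieck \cite{kr}. They show that a Heegaard surface for a connected sum of m-small knots can be compressed until it displays the sum, in the form of a swallow follow torus. The genus is then the total contribution of the summands, less a degeneration of at most one for each gluing, and degeneration is accounted for by primitive meridians. For bridge spheres of connected sums nothing is left to decide: every string of a trivial tangle is primitive, and the degeneration always occurs (this is Schubert's formula \cite{schubert}). We instead glue tangles along a graph with cycles. Each tangle offers one saving, and it is hard to decide whether the savings can be taken simultaneously.

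\begin{dfns}
\label{dfn:model}
\begin{enumerate}
\item Let $\Gamma$ be a plane graph with $V \geq 3$ vertices and $E$ edges, without loops but possibly with multiple edges. It is \emph{admissible} if it is connected, has no cut vertex, and every partition of its vertices into two non-empty sets is crossed by an even number of edges, at least four. We write $N = E+V+2$.

\item Let $m \geq 3$ and let $q$ be even. A \emph{highly twisted $2m$-plat of length $q$} is a braid with $q-1$ rows, closed by $m$ cups below and $m$ caps above. The odd rows have the form $\sigma_2^{*}\sigma_4^{*}\cdots\sigma_{2m-2}^{*}$, the even rows have the form $\sigma_1^{*}\sigma_3^{*}\cdots\sigma_{2m-1}^{*}$, and every exponent has absolute value at least 3. Removing all caps except the leftmost leaves a tangle with $2m-2$ ends.

\item A knot is \emph{modelled on} an admissible graph $\Gamma$ if it has a diagram obtained by replacing each vertex $v$ with such a tangle, having $m_v = \frac12\deg(v)+1$ cups and length at least $2m_v(4N+5)$.
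\end{enumerate}
\end{dfns}

Note that $\sum m_v = E+V$, and that the tangle at $v$ is drawn with $m_v+1$ critical points. A primitive string removes one of them:

\begin{ass}
\label{ass:sufficient}
Let $K$ be modelled on $\Gamma$. If the vertices of $\Gamma$ split into two sets each of which induces a tree, then $2b(K) \leq N$.
\end{ass}

\begin{proof}
Call the vertices of one tree sources and those of the other sinks, and choose a root in each tree. Assign heights so that all sources are below all sinks, and so that height increases away from the root among the sources and decreases away from the root among the sinks. Lift $\Gamma$ vertically out of the plane so that the vertices have these heights and every edge is monotone. At the root source all edges ascend. At every other source exactly one edge descends.

Consider a small round ball about a source $v$. Every mapping class of a sphere with marked points is induced by a braid in a disk containing those points, and a braid has no critical points. So if all edges ascend, the tangle can be placed in the ball with $m_v$ minima and one maximum.

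Suppose one edge descends, and let it leave the ball at the south pole. Following $K$ inward from it we reach one of the $m_v$ strings of the trivial tangle formed by the cups and the braid. Draw this trivial tangle with that string rising monotonically from its south pole, and with the other $m_v-1$ strings as cups. Two gluing maps remain, one from the trivial tangle to the shell containing the cap, and one from the shell to the outside. Both may be taken to fix the south pole, so both are induced by braids on the other points, which lie in the upper hemisphere. Thus the tangle can be placed with $m_v-1$ minima and one maximum.

Treat the sinks in the same way, upside down. The total number of critical points is $\sum(m_v+1)-(V-2)=N$.
\end{proof}

Theorem \ref{thm:hard} rests on two results. The first is numerical, and says that no greater degeneration is possible:

\begin{thm}[The Numerical Theorem]
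\label{thm:numerical}
If $K$ is modelled on $\Gamma$ then
$$2b(K) \geq \sum_v (m_v+1)-(V-2) = N.$$
\end{thm}

The second is a partial converse of Assertion \ref{ass:sufficient}:

\begin{thm}[The Forest Theorem]
\label{thm:forest}
If $K$ is modelled on $\Gamma$ and $2b(K)=N$, then the vertices of $\Gamma$ split into two sets each of which induces a forest.
\end{thm}

When every face of $\Gamma$ is a triangle the two conditions agree, and they say that the dual graph is Hamiltonian. Both theorems are derived from the following analogue of the Swallow Follow Theorem of \cite{kr}. Its terms are defined in Section \ref{sec:background}.

\begin{thm}[The Splitting Theorem]
\label{thm:basic}
Let $K$ be modelled on $\Gamma$ and let $h$ be a height function for which $K$ has at most $N/2$ minima.

Then some $V$ level spheres of $h$ can be surgered to a system that contains, for each vertex $v$, a sphere $\s_v$ lying in the neck of $v$ and separating its ends.
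\end{thm}

Several ideas are borrowed. D. Bachman, R. Derby-Talbot and E. Sedgwick \cite{bds} encoded a hard problem in an amalgamation of high distance pieces, and R. Blair and M. Tomova \cite{blair-tomova} used networks of high distance braids to study width. The sweepout argument in Section \ref{sec:basic} follows \cite{bachman-schleimer, tomova, johnson, jmm}. The count in Section \ref{sec:numerical} is a combinatorial form of the net extent of S. Taylor and M. Tomova \cite{taylor-tomova}, with our forests in the role of their ghost arcs. The relation between induced forests and Hamiltonian cycles is due to S. Stein \cite{stein}.

\section{Background}
\label{sec:background}

A \emph{height function} is a Morse function $h$ on $S^3$ with exactly two critical points, both off $K$, whose restriction to $K$ is Morse. Its level spheres are denoted $\Lambda_t$.

Let $S$ be a sphere with at least six punctures. A simple closed curve on $S$ is \emph{trivial} if it bounds an unpunctured disk, \emph{peripheral} if it bounds a once-punctured disk, and \emph{essential} otherwise. The \emph{curve graph} has a vertex for each isotopy class of essential curves, with an edge between classes that have disjoint representatives. Its metric is denoted $d$. The \emph{distance} of a bridge sphere is the distance between the two sets of essential curves that bound disks disjoint from the link, one set for each side.

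\begin{thm}[Johnson and Moriah \cite{jm}]
\label{thm:jm}
The bridge sphere of a highly twisted $2m$-plat of length $q$, with $m \geq 3$, has distance $\lceil q/(2(m-2)) \rceil$.
\end{thm}

Let $K$ be modelled on $\Gamma$ and let $B_v$ be the ball containing the tangle at $v$. It is the union of three concentric pieces:
\begin{enumerate}
\item an \emph{inner ball}, containing the cups and the braid, which $K$ meets in a trivial tangle of $m_v$ strings;
\item the \emph{neck} $S \times [0,1]$, which $K$ meets in $2m_v$ vertical arcs;
\item an \emph{outer shell}, which $K$ meets in the cap and in $\deg(v)$ vertical arcs.
\end{enumerate}
We write $S_s = S \times \{s\}$, with $S_0$ bounding the inner ball. We regard each level $S_s$ as punctured by $K$, and identify all levels with $S$. Let $\D^-$ and $\D^+$ be the sets of essential curves of $S$ that bound disks disjoint from $K$ in the inner ball and in the outer shell, respectively. Restoring the missing caps embeds the shell in the upper tangle of the plat. Hence Theorem \ref{thm:jm} gives
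\begin{equation}
\label{equ:distance}
d(\D^-,\D^+) \geq 4N+5.
\end{equation}

Choose an arc $a_0 \subset S_0$ that cobounds a bridge disk with one string of the inner ball, and an arc $a_1 \subset S_1$ that cobounds a bridge disk with the cap. The curve enclosing $a_0$ is in $\D^-$ and the curve enclosing $a_1$ is in $\D^+$. By an isotopy that preserves $K$ we may shrink these two bridge disks, so that $a_0$ and $a_1$ are as $C^1$-close as we like to short subarcs of $K$. We regard balls and necks as defined up to isotopies preserving $K$.

A \emph{system} is a finite collection of disjoint, transversely oriented spheres in $S^3$, transverse to $K$. Its complementary \emph{regions} are the vertices of a tree whose edges are the spheres. Let $\Delta$ be a disk whose boundary lies on a sphere of the system, whose interior misses the system, and which meets $K$ transversely in at most one point. \emph{Surgery} along $\Delta$ replaces that sphere by two, with the inherited orientations. If $\Delta$ meets $K$, the original sphere is recovered by joining the two new ones with a tube that follows $K$. These tubes play the part of the tube of a swallow follow torus.

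\section{Basic constructions}
\label{sec:basic}

In this section we prove Theorem \ref{thm:basic}. Fix a vertex $v$ and its neck. Let $F$ be a surface that is transverse to $K$ in the neck and has no boundary there. Its \emph{singular points} are its tangencies with the levels $S_s$ and its intersections with $K$ in the neck. A level is \emph{regular} if it contains no singular point. We call $F$ \emph{generic} if it has finitely many singular points, at most two on any level, and each is either a point of $K$ or a center, saddle or birth-death tangency off $K$.

\begin{lem}
\label{lem:adjacent}
Let $F$ be generic, and let $S_s$ and $S_{s'}$ be regular levels with at most one singular level between them. If $\gamma \subset F \cap S_s$ and $\gamma' \subset F \cap S_{s'}$ are essential in $S$, then $d(\gamma,\gamma') \leq 2$.
\end{lem}

\begin{proof}
If one of the curves persists, up to isotopy, to the level of the other, then the distance is at most 1. Otherwise both are isotopic into a small neighborhood of a graph $Z$, the union of those components of the singular intersection that contain a saddle or a puncture. Suppose $Z$ contains $i$ saddles and $j$ punctures, so that $i+j \leq 2$. It has at most $1+2i+j$ complementary regions, and these contain at least $6-j$ punctures. Some region therefore contains two punctures. A curve enclosing them in that region is essential and misses both $\gamma$ and $\gamma'$.
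\end{proof}

\begin{lem}
\label{lem:disk}
Let $\Delta \subset S^3 \setminus K$ be a disk transverse to a level $S_s$, whose boundary is an essential curve of that level. Then some curve of $\Delta \cap S_s$ belongs to $\D^- \cup \D^+$.
\end{lem}

\begin{proof}
No curve of $\Delta \cap S_s$ is peripheral, since a meridian of $K$ is not null homologous. Let $\gamma$ be innermost in $\Delta$ among the curves that are essential in $S_s$. After removing trivial curves, $\gamma$ bounds a disk in $S^3 \setminus K$ with interior disjoint from $S_s$. If this disk lies in $B_v$ then $\gamma \in \D^- \cup \D^+$. This proves the lemma when $\Delta \subset B_v$. For the general case it suffices to show that the punctured spheres $\del B_w$ are incompressible in $S^3 \setminus K$. By an innermost disk argument we need only consider disks whose interiors miss all of these spheres.

A compressing disk for $\del B_w$ that lies outside all the balls extends to a sphere meeting $\Gamma$ only at $w$, with edges on both sides. This is impossible because $\Gamma$ has no loops and no cut vertex.

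Now let $\Delta'$ be a compressing disk for $\del B_w$ inside $B_w$, and use the neck of $w$. We may assume that $\Delta'$ is generic and misses $a_0$ and $a_1$. Suppose every regular level meets $\Delta'$ in an essential curve. By the case already proved, every regular level then contains a curve of $\Delta'$ that belongs to $\D^- \cup \D^+$. Near $S_0$ this curve misses $a_0$, so it is within distance 1 of $\D^-$. Near $S_1$ it is within distance 1 of $\D^+$. By Lemma \ref{lem:adjacent} we get $d(\D^-,\D^+) \leq 2$, contrary to (\ref{equ:distance}).

So some level meets $\Delta'$ only in trivial curves. Removing them we may place $\Delta'$ in the outer shell. But $\del B_w$ is incompressible in the shell, even after the cap is deleted.
\end{proof}

Let $h$ be a height function as in Theorem \ref{thm:basic}. Each level sphere meets $K$ in at most $N$ points. By sliding along $K$, we arrange that no critical point of $h|_K$ lies in a ball $B_v$. We then arrange that $h$ is strictly monotone, with non-zero derivative, along the arcs $a_0$ and $a_1$ of every neck. Finally, by Cerf theory (see \cite{ks, tomova}), we perturb the necks so that every $\Lambda_t$ is generic for every neck.

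\begin{lem}
\label{lem:barrier}
For every $t$, some regular level of the neck of $v$ meets $\Lambda_t$ in no curve that is essential in $S$.
\end{lem}

\begin{proof}
Suppose not, and write $\Lambda = \Lambda_t$. Choose regular values $s_0 < \dots < s_k$, with $s_0$ near 0, with $s_k$ near 1, and with at most one singular value between consecutive ones. Choose a curve $\gamma_i \subset \Lambda \cap S_{s_i}$ essential in $S$. By Lemma \ref{lem:adjacent}, $d(\gamma_i,\gamma_{i+1}) \leq 2$.

Call $i$ \emph{low} if some essential curve of $\Lambda \cap S_{s_i}$ is within distance 2 of $\D^-$. Define \emph{high} in the same way using $\D^+$. The curve $\gamma_0$ meets $a_0$ at most once, since $h$ is monotone on $a_0 \times \{s_0\}$. So $\gamma_0 \cup a_0$ has two complementary regions, and one of them contains two of the remaining punctures. Hence $0$ is low. Likewise $k$ is high.

Let $p$ be the last low index and $r$ the first high index after it. By (\ref{equ:distance}), $r$ exists and $r > p+2$. Put $R = S \times [s_{p+1},s_{r-1}]$. By Lemma \ref{lem:adjacent}, every essential curve of $\Lambda \cap \del R$ is within distance 4 of $\D^- \cup \D^+$. By Lemma \ref{lem:disk} we also have:
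\begin{itemize}
\item[($*$)] if $p<i<r$, a curve of $\Lambda \cap S_{s_i}$ that bounds a disk in $\Lambda \setminus K$ is trivial in $S$.
\end{itemize}

Call $\gamma_i$ \emph{far} if $p<i<r$ and its distance from $\D^- \cup \D^+$ exceeds 4. Suppose two far curves $\gamma_i$ and $\gamma_j$ cobound an annulus $A \subset \Lambda \setminus K$. If some curve of $A \cap \del R$ is a core of $A$, let $A'$ be the subannulus between $\gamma_i$ and the nearest such core. Otherwise let $A'=A$. The curves of $\del R$ in the interior of $A'$ bound disks in $A'$, so by ($*$) they are trivial in $S$. Replacing the outermost of these disks by disks in $\del R$ gives a homotopy in $R \setminus K$ between the two curves of $\del A'$. As $\gamma_i$ is far, it is not homotopic to a curve of $\Lambda \cap \del R$. Hence $A'=A$, and $\gamma_i$ and $\gamma_j$ are the same vertex of the curve graph.

The far curves are disjoint and, by ($*$), non-trivial in $\Lambda \setminus K$, which is a sphere with at most $N$ punctures. They fall into at most $2N-3$ parallelism classes there, so they represent at most $2N-3$ vertices. The sequence $\gamma_{p+1},\dots,\gamma_{r-1}$ starts within distance 4 of $\D^-$, ends within distance 4 of $\D^+$, and moves by steps of length at most 2. Therefore
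$$d(\D^-,\D^+) \leq 4 + 2(2N-2) + 4 = 4N+4,$$
contrary to (\ref{equ:distance}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
Suppose a regular level $S_s$ meets $\Lambda_t$ only in trivial and peripheral curves. Each of them bounds a unique disk in $S_s$ with at most one puncture. The complement of these disks is connected; call it the \emph{core}. It lies entirely above or entirely below $\Lambda_t$.

Let $T^+$ be the set of $t$ for which some such level has its core above $\Lambda_t$, and define $T^-$ similarly. Both sets are open. The first contains all values near the minimum of $h$, and the second all values near the maximum. By Lemma \ref{lem:barrier} they cover the open interval between these extremes, so they intersect. We obtain a value $t_v$ and two levels $S'$ and $S''$ of the neck of $v$ whose cores lie on opposite sides of $\Lambda_{t_v}$. By openness we may take the values $t_v$ to be distinct and regular for $h|_K$, and all the chosen levels to be transverse to all the spheres $\Lambda_{t_w}$.

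Orient these $V$ spheres upward. For each $v$, consider the disks of $S' \cup S''$ complementary to the two cores. The system meets them in circles, each bounding a subdisk with at most one puncture. Surger along these subdisks, innermost first, until no such circle is left. These surgeries take place inside the neck of $v$.

The spheres descended from $\Lambda_{t_v}$ now miss $S' \cup S''$. Take an arc between the two cores, lying between $S'$ and $S''$ and avoiding the surgeries. It crosses $\Lambda_{t_v}$ an odd number of times, so it crosses one of the descendants an odd number of times. That descendant lies between $S'$ and $S''$ and separates them. We call it $\s_v$. It is not affected by the surgeries in the other necks.
\end{proof}

\section{Numerical bounds}
\label{sec:numerical}

We need a lower bound for the number of minima that survives surgery. It must allow a saving for each tube that follows $K$.

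\begin{dfn}
Let $\sys$ be a system that meets $K$. Each of its spheres has a positive and a negative side. An arc of $K$ cut along $\sys$ is a \emph{turn} if its two ends lie on sides of the same sign. The \emph{turn graph} has a vertex for each side of each sphere, and an edge for each turn, joining the sides that contain its ends. Let $\tau$ be the number of turns. Let $\rho$ be the \emph{rank} of the turn graph, that is, the number of edges in a maximal forest. Set
$$\Phi(\sys) = \tau - 2\rho.$$
\end{dfn}

If $\sys$ consists of level spheres of $h$, oriented upward, then every turn contains a critical point of $h|_K$. So $\Phi(\sys)$ is at most the number of critical points.

\begin{lem}
\label{lem:surgery}
Surgery does not increase $\Phi$.
\end{lem}

\begin{proof}
Let the surgery disk $\Delta$ split a sphere $J$ into $J'$ and $J''$. We may assume that $\Delta$ lies on the negative side of $J$. Both vertices of $J$ are split in two, and splitting a vertex never lowers the rank of a graph. This proves the lemma if $\Delta$ misses $K$.

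Otherwise the arc $\alpha$ that crosses $\Delta$ is replaced by three arcs $\alpha'$, $\beta$ and $\alpha''$. The middle arc $\beta$ is a turn joining the positive sides of $J'$ and $J''$. Contracting it restores the old graph in the region on the positive side of $J$, so the rank in that region rises by one. The arcs $\alpha'$ and $\alpha''$ end on the negative sides of $J'$ and $J''$. We consider three cases.

\begin{description}
\item[Case One: $\alpha$ is not a turn] Exactly one of $\alpha'$ and $\alpha''$ is a turn. So $\tau$ rises by two and $\rho$ rises by at least one.

\item[Case Two: both ends of $\alpha$ are on positive sides] Neither $\alpha'$ nor $\alpha''$ is a turn, so $\tau$ is unchanged. The loss of $\alpha$ lowers $\rho$ by at most one, and $\beta$ makes up for it.

\item[Case Three: both ends of $\alpha$ are on negative sides] Both $\alpha'$ and $\alpha''$ are turns, so $\tau$ rises by two. If we identify the negative sides of $J'$ and $J''$, these two turns form a path with the same ends as $\alpha$. So no rank is lost on that side, and $\rho$ rises by at least one.
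\end{description}
In each case $\Phi$ does not increase.
\end{proof}

\begin{lem}
\label{lem:delete}
Suppose a sphere $J$ of $\sys$ bounds a ball containing no other sphere of $\sys$, and $K$ meets some other sphere of $\sys$. Then deleting $J$ does not increase $\Phi$.
\end{lem}

\begin{proof}
Let $\alpha$ be an arc of the smaller system that meets $J$. It is cut by $J$ into two end pieces and at least one middle piece. The middle pieces are turns, and they are loops of the turn graph, so they do not contribute to $\rho$. Let $j$ be the number of end pieces that are turns. Then $\alpha$ is itself a turn exactly when $j$ is 0 or 2.

If $j=0$, replacing the pieces by $\alpha$ does not raise $\tau$ and does not lower $\rho$. If $j \geq 1$, it lowers $\tau$ by at least two. It lowers $\rho$ by at most one, because putting back one end piece restores every connection that was lost. Summing over $\alpha$ proves the lemma.
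\end{proof}

We can now prove:

\begin{qthm}[\ref{thm:numerical}]
If $K$ is modelled on $\Gamma$ then $2b(K) \geq N$.
\end{qthm}

\begin{proof}
We may assume that $2b(K) \leq N$. Choose $h$ realizing $b(K)$ and apply Theorem \ref{thm:basic}. Then repeatedly delete any sphere, other than the $\s_v$, that bounds a ball containing no other sphere. Call the resulting system $\sys$. By Lemmas \ref{lem:surgery} and \ref{lem:delete},
\begin{equation}
\label{equ:monotone}
2b(K) \geq \Phi(\sys).
\end{equation}

The tree of regions of $\sys$ has exactly $V$ leaves, namely the balls that the $\s_v$ bound inside the $B_v$. Call $v$ a \emph{source} if the orientation of $\s_v$ points out of its leaf, and a \emph{sink} otherwise. Number the regions so that crossing a sphere in the positive direction always leads to a higher region. This is possible because the regions form a tree.

Each vertical strand of the neck of $v$ crosses $\s_v$. So, if we cut $K$ along the $\s_v$ only, the resulting arcs include:
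\begin{itemize}
\item at least $m_v$ arcs in the leaf of $v$;
\item a \emph{cap arc} from $\s_v$ to itself, containing the cap of $v$;
\item for each edge of $\Gamma$ from $v$ to $w$, an \emph{edge arc} from $\s_v$ to $\s_w$.
\end{itemize}

We will use the following observation.
\begin{itemize}
\item[($**$)] Let $\alpha_1,\dots,\alpha_k$ be distinct cap arcs or edge arcs, such that each ends on the sphere $\s_v$ on which the next begins, cyclically. If all these $v$ are sources, or all are sinks, then the turns contained in the $\alpha_i$ include a cycle of the turn graph.
\end{itemize}
To see this for sources, note that the arcs define a closed walk in the tree of regions. Let $X$ be the highest region it visits. This is not the leaf of a source, so every visit to $X$ is a subarc of some $\alpha_i$, and is a turn. In a tree, the walk must return to $X$ through the sphere by which it left. Hence these turns form a closed path with no repeated edge. For sinks use the lowest region.

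Let $\kappa$ be the first Betti number of the subgraph formed by the turns that lie in edge arcs. The arcs in the leaves give at least $\sum m_v = E+V$ loops of the turn graph. By ($**$), each of the $V$ cap arcs gives a cycle. All these subgraphs are edge disjoint, so the first Betti number of the turn graph satisfies
\begin{equation}
\label{equ:cycles}
\tau-\rho \geq E+2V+\kappa.
\end{equation}

Next we bound $\rho$. The leaves contribute nothing to it. Let $X$ be any other region, with $e(X) \geq 2$ boundary spheres. Call $X$ \emph{extremal} if all the sides facing it have the same sign. The turns in $X$ have rank at most $e(X)-1$, and at most $e(X)-2$ if $X$ is not extremal. In a tree with $V$ leaves, the sum of $e(X)-2$ over the remaining vertices is $V-2$. So, with $x$ the number of extremal regions,
\begin{equation}
\label{equ:rank}
\rho \leq V-2+x.
\end{equation}

Finally let $X$ be extremal. Each of its boundary spheres divides the leaves into two non-empty sets, and so is crossed by at least four edge arcs. Every arc in $X$ is a turn. Thus the edge arcs give a graph in $X$ with $e(X)$ vertices and at least $2e(X)$ edges, whose first Betti number is at least two. Hence $\kappa \geq 2x$. Combining this with (\ref{equ:monotone}), (\ref{equ:cycles}) and (\ref{equ:rank}) we get
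\begin{equation}
\label{equ:main}
2b(K) \geq (\tau-\rho)-\rho \geq N+\kappa-x \geq N+\kappa/2.
\end{equation}
This proves the theorem.
\end{proof}

\section{The case of equality}
\label{sec:equality}

\begin{qthm}[\ref{thm:forest}]
If $K$ is modelled on $\Gamma$ and $2b(K)=N$, then the vertices of $\Gamma$ split into two sets each of which induces a forest.
\end{qthm}

\begin{proof}
We keep the notation of the previous proof. By (\ref{equ:main}), $\kappa=0$. By ($**$), no cycle of $\Gamma$ consists entirely of sources or entirely of sinks.
\end{proof}

\begin{cor}
\label{cor:hamilton}
Let $G$ be a simple 2-connected cubic bipartite plane graph with $n$ vertices. Then its dual $\Gamma$ is admissible. Every knot $K$ modelled on $\Gamma$ satisfies $b(K) \geq n+2$, with equality if and only if $G$ is Hamiltonian.
\end{cor}

\begin{proof}
Since $G$ is 2-connected, $\Gamma$ has no loops and no cut vertex. An edge cut of $\Gamma$ is dual to an edge disjoint union of cycles of $G$, so its size is even and at least four. Thus $\Gamma$ is admissible. We have $E=3n/2$ and $V=n/2+2$, so $N=2n+4$, and Theorem \ref{thm:numerical} gives the inequality.

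Suppose $G$ has a Hamiltonian cycle. The vertices of $\Gamma$ on its two sides induce two connected subgraphs, with $E-n=V-2$ edges in total. So both are trees, and Assertion \ref{ass:sufficient} gives $b(K) \leq n+2$.

Conversely, suppose $b(K)=n+2$, and split the vertices of $\Gamma$ as in Theorem \ref{thm:forest}. Every face of $\Gamma$ is a triangle, and no triangle lies in one of the forests. So exactly two edges of each face join the two sets. The dual edges form a spanning subgraph $H \subset G$ in which every vertex has degree two, and in particular $H$ has $n$ edges. The two forests then have $V-2$ edges in total, so each is connected. A cut with connected sides is dual to a single cycle. Hence $H$ is a Hamiltonian cycle.
\end{proof}

\section{Proof of the Hardness Theorem}

It remains to construct suitable diagrams efficiently.

\begin{pro}
\label{pro:diagram}
Given an admissible graph $\Gamma$, one can construct in polynomial time a reduced alternating diagram, with $O(E^3)$ crossings, of a hyperbolic knot modelled on $\Gamma$.
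\end{pro}

\begin{proof}
All degrees of $\Gamma$ are even, so we can find an Euler circuit. It pairs the edge ends at each vertex $v$. Choose a permutation of the $2m_v$ strands for which the tangle at $v$ realizes this pairing and has no closed component. To do so, let one pair of ends be joined through two cups and the cap, and let each other pair be joined through one cup.

Take a plat of length $2m_v(4N+5)$, with three or four crossings in each twist region. By the odd-even transposition sort, the first $2m_v$ rows can be made to realize any given permutation. Use four crossings in every twist region of the remaining rows. We obtain a projection of a knot, with $O(N\sum m_v^2)=O(E^3)$ crossings. Choose the crossings so that the diagram alternates. The crossings in each twist region then have a common handedness, so every exponent is $\pm 3$ or $\pm 4$. The resulting knot $K$ is modelled on $\Gamma$.

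We check that no two faces of the projection share more than one edge. There are three kinds of faces: the bigons of the twist regions, the remaining bounded cells of the plats, and the faces of $\Gamma$. The faces of $\Gamma$ that meet a given vertex do so in one corner each, because $\Gamma$ has no cut vertex. Given this, the brick pattern of a plat shows that each bigon and each cell has a different neighbor across each of its edges. Two faces of $\Gamma$ meet only along edges of $\Gamma$, and along at most one, since $\Gamma$ has no edge cut of size two.

So the diagram is reduced and prime. By W. Menasco \cite{menasco}, a knot with a reduced prime alternating diagram is either hyperbolic or a torus knot. Alternating torus knots have bridge number two, whereas $b(K) \geq N/2>2$ by Theorem \ref{thm:numerical}. Hence $K$ is hyperbolic.
\end{proof}

\begin{qthm}[\ref{thm:hard}]
Deciding whether $b(K) \leq k$ is NP-hard, even for hyperbolic knots given by reduced alternating diagrams.
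\end{qthm}

\begin{proof}
T. Akiyama, T. Nishizeki and N. Saito \cite{ans} proved that it is NP-complete to decide whether a 2-connected cubic bipartite planar graph is Hamiltonian. Given such a graph $G$ with $n$ vertices, embed it in the plane, form the dual $\Gamma$, and apply Proposition \ref{pro:diagram}. This takes polynomial time. By Corollary \ref{cor:hamilton}, the resulting knot satisfies $b(K) \leq n+2$ if and only if $G$ is Hamiltonian.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item Unless NP $=$ co-NP, no lower bound for bridge number that has polynomial size certificates, verifiable in polynomial time, can be sharp on all hyperbolic alternating knots.

\item For fixed $\varepsilon>0$ it is NP-hard to estimate the bridge number of an alternating knot with $c$ crossings to within $c^{1-\varepsilon}$. Indeed, if the knot $K$ above has $c_0$ crossings, take the connected sum of $j=\lceil (3c_0)^{1/\varepsilon} \rceil$ copies. By Schubert's formula its bridge number is $j(b(K)-1)+1$, while the permitted error is at most $j/3$.

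\item We do not prove that the problem in Theorem \ref{thm:hard} lies in NP.
\end{enumerate}
\end{rmks}

\end{document}
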